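\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\CB{{\mathcal B}}
\newcommand\CE{{\mathcal E}}
\newcommand\CH{{\mathcal H}}
\newcommand\CJ{{\mathcal J}}
\newcommand\CM{{\mathcal M}}
\newcommand\CS{{\mathcal S}}
\newcommand\ep{{\epsilon}}
\newcommand\la{{\lambda}}
\newcommand\om{{\omega}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The expected number of real roots]{On the error term in the expected number of real roots of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

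\begin{abstract}
For a polynomial of degree $n$ with iid centered coefficients, the expected number of real roots is known to be $\frac2\pi\log n+C+o(1)$ when the coefficients have a finite moment of order $2+\ep$. We prove this under finite variance alone. Within the domain of attraction of the normal law, finite variance is also necessary: without it there is an explicit unbounded second term. We also find the rate of convergence. A finite $p$-th moment gives the error $O(n^{-\min(p/2-1,\,3/4)})$, and this exponent is optimal for every $p\ge2$. For $\pm1$ coefficients the error is asymptotic to $n^{-3/4}$ times an explicit constant, whose sign depends on the parity of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent copies of a non-degenerate real random variable $\xi$ with mean zero. We study the number $N_{n,\xi}$ of real roots of $P_n(x)=\sum_{j=0}^n\xi_jx^j$, counted with multiplicity and set to $0$ if $P_n\equiv0$. Throughout, $n$ is large. The symbols $O,\ll,\asymp$ and the positive constants $c,C$ may depend on the law of $\xi$.

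Early bounds on $N_{n,\xi}$ are due to Bloch and P\'olya \cite{BP} and to Littlewood and Offord \cite{LO}. In 1943, Kac \cite{Kac} found the asymptotic value $\frac2\pi\log n$ of the expectation for Gaussian coefficients. Erd\H os and Offord \cite{EO} obtained the same order of growth, with the same constant, for random signs. Ibragimov and Maslova \cite{IM} then proved that
\begin{equation}\label{IM}
\E N_{n,\xi}=\frac2\pi\log n+o(\log n)
\end{equation}
whenever $\xi$ is in the domain of attraction of the normal law. This means that $(\xi_1+\dots+\xi_n)/b_n$ converges in law to $N(0,1)$ for some $b_n>0$. For symmetric stable laws of index less than 2, Logan and Shepp \cite{LS} found a different leading constant.

The error term in \eqref{IM} was first understood in the Gaussian case, where Wilkins \cite{Wil} and Edelman and Kostlan \cite{EK} showed that
\begin{equation}\label{Gau}
\E N_{n,N(0,1)}=\frac2\pi\log n+C_{\rm Gau}+O(1/n).
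\end{equation}
Nguyen, Nguyen and Vu \cite{NNV} proved that the error in \eqref{IM} is $O(1)$ if $\E|\xi|^{2+\ep}<\infty$ for some $\ep>0$. Do, Nguyen and Vu \cite{DNV} showed that it converges when, in addition, $\xi$ is uniform on $\{\pm1,\dots,\pm N\}$ or has a density in some $L^q$ with $q>1$. The strongest result we know is that of Lam and Nguyen \cite{LN}, who proved
$$\E N_{n,\xi}=\frac2\pi\log n+C_\xi+o(1)$$
for every $\xi$ with a finite $(2+\ep)$-moment. Their theorem gives no rate of convergence.

Our main result removes the extra moment and supplies the rate. Write $\varphi(t)=\E e^{it\xi}$ and
$$R(t):=\E\big[\xi^2\min(1,\xi^2/t)\big].$$

\begin{theorem}\label{main}
Let $\xi$ have mean 0 and variance 1. There is a constant $C_\xi$ such that
$$\E N_{n,\xi}=\frac2\pi\log n+C_\xi+O\big(n^{-3/4}+R(n)\big).$$
The term $n^{-3/4}$ can be omitted under Cram\'er's condition $\limsup_{|t|\to\infty}|\varphi(t)|<1$.
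\end{theorem}

By dominated convergence, $R(n)\to0$. Also $R(n)\le n^{1-p/2}\E|\xi|^p$ for $2\le p\le4$. Hence
\begin{equation}\label{moments}
\E N_{n,\xi}=\frac2\pi\log n+C_\xi+O\big(n^{-\min(p/2-1,\,3/4)}\big)\qquad\text{if }\E|\xi|^p<\infty,\ p\ge2.
\end{equation}
The next theorem covers all the remaining laws of the Ibragimov--Maslova class.

\begin{theorem}\label{infinite}
Let $\xi$ have mean 0 and infinite variance, and suppose that $(\xi_1+\dots+\xi_n)/b_n$ converges in law to $N(0,1)$. Then
$$\E N_{n,\xi}=\frac2\pi\log n+(\kappa+o(1))\log\frac{b_n^2}{n},\qquad
\kappa:=\frac4\pi\int_0^\infty\frac{(1-t)e^{-t}}{1+(1-t)^2}\,dt\approx0.15 .$$
\end{theorem}

Here $b_n^2/n\to\infty$. So the error in \eqref{IM} is bounded \emph{if and only if} $\xi$ has finite variance. For example, the density $|t|^{-3}\one_{|t|\ge1}$ produces the second term $\kappa\log\log n$.

Finally, both error terms of Theorem \ref{main} really occur.

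\begin{theorem}\label{sharp}
{\rm(i)} If $\xi=\pm1$ with equal probabilities, then
\begin{equation}\label{Ber}
\E N_{n,\xi}=\frac2\pi\log n+C_\xi+\frac{A_n+o(1)}{n^{3/4}},\qquad
A_n:=\frac{8\,\Gamma(3/4)}{10^{1/4}\pi^{5/2}}\sum_{k\ge1}\frac{(-1)^{k(n+1)}}{k^{3/2}}.
\end{equation}
Numerically, $A_n\approx0.823$ for odd $n$ and $A_n\approx-0.241$ for even $n$.

{\rm(ii)} Let $\xi$ have mean 0, variance 1, and a density equal to a positive multiple of $|t|^{-p-1}$ for large $|t|$, where $2<p<4$. Then
\begin{equation}\label{Par}
\E N_{n,\xi}=\frac2\pi\log n+C_\xi+(A+o(1))\,n^{1-p/2}
\end{equation}
for a constant $A$. This constant is nonzero for all $p$ outside a set with no accumulation point in $(2,4)$.
\end{theorem}

Taking the tail exponent in (ii) slightly above a given $p$, we see that the exponent in \eqref{moments} cannot be improved for any $p\ge2$.

The comparison of \cite{NNV} with the Gaussian case relies on a universality theorem that needs $2+\ep$ moments. We use instead an exact formula for $\E N_{n,\xi}-\E N_{n,N(0,1)}$. It comes from writing the closed Kac--Rice formula of Angst and Poly \cite{AP} in the moving frame of the curve used by Edelman and Kostlan \cite{EK}. Near $\pm1$ we evaluate this formula by Fourier analysis. The low frequencies give, at each dyadic distance from $\pm1$, an error that is \emph{linear} in a truncated moment of $\xi$. Such errors are summable under finite variance, as in the central limit theorem \cite{FKK}. The high frequencies give the term $n^{-3/4}$. Away from $\pm1$ we follow the truncation strategy of \cite{NNV}, with a quantitative form of an argument of Michelen and Yakir \cite{MY1,MY2} against double roots.

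\begin{remark}
The papers \cite{NNV,LN} also allow coefficients that are not identically distributed. We treat only iid coefficients.
\end{remark}

\section{An exact formula for the number of real roots}

From now on $\xi$ has mean zero and is in the domain of attraction of the normal law. In particular $\E|\xi|^p<\infty$ for $p<2$. We put $p_*:=\P(\xi=0)$.

Fix a sign $\sigma=\pm1$, which we suppress from the notation, and let
$$f(\la)=f_n(\la):=P_n(\sigma e^{-\la}),\qquad\la\in\R.$$
Apply the Gram--Schmidt process to the vectors $(j^ke^{-j\la})_{0\le j\le n}$, $k=0,1,2$, and call the result $e_0,e_1,e_2$. Let $J$ be the operator that multiplies the $j$-th coordinate by $j$, and set
$$\mu:=\langle Je_0,e_0\rangle,\qquad a_1:=\langle Je_0,e_1\rangle,\qquad a_2:=\langle Je_1,e_2\rangle .$$
Thus $\mu$ and $a_1^2$ are the mean and variance of $j$ under the weights $e_{0j}^2$. Summing the geometric series gives
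\begin{equation}\label{a1}
a_1^2=\frac1{4\sinh^2\la}-\frac{(n+1)^2}{4\sinh^2((n+1)\la)},
\end{equation}
and Kac's formula \cite{Kac,EK} reads $\E N_{n,N(0,1)}=\frac4\pi\int_0^\infty a_1\,d\la$.

The vector $e_k'+Je_k$ lies in the span of $e_0,\dots,e_k$, and $\langle e_k',e_l\rangle$ is antisymmetric. Hence $e_0'=-a_1e_1$ and $e_1'=a_1e_0-a_2e_2$. Define
$$(X,Y,V):=\sum_{j=0}^n\sigma^j\xi_j\,(e_{0j},e_{1j},e_{2j}),\qquad W:=(X,Y),\qquad H:=\frac{XV}{X^2+Y^2},$$
with $H=0$ where $W=0$. Then
\begin{equation}\label{ode}
X'=-a_1Y,\qquad Y'=a_1X-a_2V,\qquad \frac YX=\frac{-f'/f-\mu}{a_1}.
\end{equation}

Suppose $f\not\equiv0$ and let $\theta:=\arctan(Y/X)$. By \eqref{ode}, $\theta'=a_1-a_2H$ away from the zeros of $f$, and $\theta$ jumps by $-\pi$ at each zero, whatever its multiplicity. So the number $Z(a,b)$ of distinct zeros of $f$ in $(a,b)$ satisfies
\begin{equation}\label{wind}
\pi Z(a,b)=\int_a^b(a_1-a_2H)\,d\la-\theta(b-)+\theta(a+).
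\end{equation}
Infinite endpoints are allowed, as improper integrals. In particular $\int_a^ba_2H\,d\la=O(n)$ always. Our main object is
$$D_n(a,b):=\E\int_a^ba_2H\,d\la .$$

\begin{lemma}\label{exact}
The expected number of distinct nonzero real roots of $P_n$ is
$$\E N_{n,N(0,1)}-\frac2\pi\sum_{\sigma=\pm1}D_n(0,\infty)-2p_*+O(np_*^n).$$
\end{lemma}

\begin{proof}
The last term accounts for the event $P_n\equiv0$. As $\la\to\infty$ we have $a_1\sim e^{-\la}$ and $\mu=O(e^{-2\la})$. Hence $\theta(\infty)=\arctan(\sigma\xi_1/\xi_0)$ if $\xi_0\ne0$, and $\theta(\infty)=\pi/2$ otherwise. The sum over $\sigma$ is $\pi\one_{\xi_0=0}$.

Reversing the order of the coefficients and replacing $\la$ by $-\la$ turns $(X,Y,V)$ into $\pm(X,-Y,V)$. So the values $\theta(-\infty)$ add up to $-\pi\one_{\xi_n=0}$, and $D_n(-\infty,0)=D_n(0,\infty)$. Now sum \eqref{wind} over $\sigma$, with $(a,b)=\R$.
\end{proof}

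For $\la\ge0$ we use the parameters
$$m:=\min(n,1/\la),\qquad h:=m\la\in[0,1].$$
We fix a small constant $u_0$ and then a large constant $m_0$, both depending on $\xi$. All estimates involving $m$ are for $m\ge m_0$.

\begin{lemma}\label{frame}
We have $e_{kj}=m^{-1/2}p_k(j/m)e^{-j\la}$, where $p_k$ is a polynomial of degree $k$ with coefficients $O(1)$ and leading coefficient $\asymp1$. Moreover
$$|e_{kj}|\ll m^{-1/2}e^{-j/2m},\qquad a_1,a_2\asymp m,\qquad\mu\ll m,\qquad|\mu'|+|a_1'|\ll m^2 .$$
If $\la\ge1/n$, then replacing $n$ by any $n'\ge n$ changes $a_k/m$ and the vectors $e_k$ (extended by zeros) by $O(e^{-n\la/2})$.
\end{lemma}

\begin{proof}
The Gram matrix of the vectors $(m^{-1/2}(j/m)^ke^{-j\la})_j$ is within $O(1/m)$ of the matrix with entries $\int_0^{n/m}t^{k+l}e^{-2ht}dt$. Either $n/m=1$, or $n/m>1$ and $h=1$. So these matrices lie in a compact set of positive definite matrices, on which the Gram--Schmidt coefficients are Lipschitz.

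The number $a_k/m$ is the ratio of the leading coefficients of $p_{k-1}$ and $p_k$. The derivatives $\mu'$ and $(a_1^2)'$ are $-2$ times the second and third cumulants of $j$. Finally, increasing $n$ changes the three initial vectors by $O((n\la)^2e^{-n\la})$.
\end{proof}

\section{Roots away from $\pm1$: near double roots and truncation}

Let $\Lambda_n:=(\log^2n)/n$. In this section we show that the range $\la\ge\Lambda_n$ hardly feels the degree.

\subsection{Small ball estimate}
The following is a form of the lacunary estimate of \cite{NNV}. Let $\xi'$ be an independent copy of $\xi$, and fix $0<c_1<c_2$ with $p_0:=\P(c_1\le|\xi-\xi'|\le c_2)>0$.

\begin{lemma}\label{ball}
For $\la>0$, $k\ge1$, $i\in\{0,1\}$ and any fixed signs,
$$\sup_{z\in\R}\P\Big(\Big|\sum_{j=1}^k\pm j^i\xi_je^{-j\la}-z\Big|\le ce^{-k\la}\Big)\ll e^{-ck\min(\la,1)}.$$
The same holds if an independent random variable is added to the sum.
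\end{lemma}

\begin{proof}
Let $d=\lceil C/\la\rceil$ with $C$ large, and consider the indices $d,2d,\dots,sd$, where $s=\lfloor k/d\rfloor$. Along them the weights $j^ie^{-j\la}$ decrease with ratio at most $2e^{-C}$. Generate each such $\xi_j$ by a fair choice between two independent copies of $\xi$. Call $j$ good if the two copies are at a distance in $[c_1,c_2]$.

Condition on everything except the choices at the $g$ good indices. The $2^g$ possible values of the sum are $\frac12c_1e^{-k\la}$-separated. So the probability is at most $\E2^{-g}=(1-p_0/2)^s$.
\end{proof}

\subsection{Near double roots}
As in \cite{MY1,MY2}, we use an initial segment of the polynomial to locate the possible double roots, and the remaining coefficients to rule them out.

\begin{lemma}\label{double}
With probability $1-O(n^{-10})$, we have $|f_n(\la)|+|f_n'(\la)|>n^{10}e^{-n\la}$ for all $\la\ge\Lambda_n$.
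\end{lemma}

\begin{proof}
Let $\CB$ be the event that $|\xi_j|\le n^{11}$ for all $j\le n$ and that $|\xi_j|\ge c$ for some $1\le j\le C\log n$. For suitable $c,C$ it has probability $1-O(n^{-10})$. Put $k=\lfloor n/2\rfloor$, $L=\log^{3/2}n$ and
$$S:=\{\la\ge\Lambda_n:|f_k'(\la)|\le n^{14}e^{-k\la}\},\qquad\Delta(w):=e^{-L\max(1,w)}.$$
The set $S$ is determined by $\xi_0,\dots,\xi_k$. It has $O(n)$ components, since $f_k'$ is a polynomial in $e^{-\la}$. We first show that, on $\CB$ and outside an event of probability $O(n^{-10})$, it contains no interval $[w,w+\Delta(w)]$.

{\bf Case 1: $w\le3$.} Such an interval meets a fixed grid of mesh $e^{-3L}$ in $[\Lambda_n,4]$. By Lemma \ref{ball} with $\lfloor k/2\rfloor$ terms, each grid point lies in $S$ with probability $O(e^{-c\log^2n})$. The union bound suffices.

{\bf Case 2: $w>3$.} Write $f_k'(\la)=Q(e^{-\la})$. On $\CB$ we have $|Q|\le n^{13}$ in the unit disk, while $\max_{|x|=1/10}|Q|\ge n^{-C}$ by Cauchy's inequality. Suppose $[w,w+\Delta(w)]\subset S$. Then $|Q|\le n^{14}e^{-kw}$ on a subinterval of $[0,1/10]$ of length $\rho\ge e^{-w}\Delta(w)/2$. Interpolate $Q$ at $s+1$ equally spaced points spanning this subinterval. Lagrange's formula, with Hermite's remainder on the unit circle, gives
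$$\max_{|x|=1/10}|Q|\le n^{14}e^{-kw}(2/\rho)^s+n^{13}4^{-s}.$$
Since $\log(2/\rho)\ll Lw$, this is a contradiction when $s$ is a large multiple of $\log n$.

Now suppose that the inequality of the lemma fails at $\la$. On $\CB$ we have $|f_n'-f_k'|\le n^{13}e^{-k\la}$, so $\la\in S$. Let $w$ be the left endpoint of its component. Integrating $f_n'$ from $w$ to $\la$ gives
$$|e^{kw}f_n(w)|\le n^{10}e^{-(n-k)w}+2n^{14}\Delta(w)=o(e^{-k'w}),\qquad k':=\big\lfloor\tfrac12L\max(1,1/w)\big\rfloor\le n/4 .$$
Condition on $\xi_0,\dots,\xi_k$. Then $w$ is fixed, and $e^{kw}f_n(w)$ is a constant plus $\sum_{j=1}^{n-k}\pm\xi_{k+j}e^{-jw}$. By Lemma \ref{ball} with $k'$ terms, the displayed event has probability $O(e^{-cL})$. It remains to sum over the $O(n)$ components.
\end{proof}

\subsection{Changing the degree}

\begin{lemma}\label{trunc}
If $\Lambda_n\le\la_0\le1/m_0$ and $n'\ge n$, then $|D_{n'}(\la_0,\infty)-D_n(\la_0,\infty)|\ll1/n$.
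\end{lemma}

\begin{proof}
As $\Lambda_n$ decreases, it suffices to prove the bound $O(n^{-2})$ for $n'=n+1$. With probability $1-O(n^{-7})$, the conclusion of Lemma \ref{double} holds, $|\xi_j|\le n^8$ for $j\le n+1$, and $|f_n(\la_0)|\gg e^{-n\la_0/4}$ (Lemma \ref{ball}). The complementary event contributes $O(n^{-6})$.

On the good event, consider the functions $f_n+t(f_{n+1}-f_n)$, $0\le t\le1$. They have no multiple zero in $[\la_0,\infty)$, no zero at $\la_0$, and no zero beyond a point independent of $t$. So $f_n$ and $f_{n+1}$ have the same $Z(\la_0,\infty)$. They also have the same $\theta(\infty)$.

At $\la_0$ we have $|X|\gg n^{-1/2}e^{-n\la_0/4}$, and by Lemma \ref{frame} the vector $W$ changes by $O(n^9e^{-n\la_0/2})$. Thus $\theta(\la_0)$ changes by $O(n^{10}e^{-n\la_0/4})$. By \eqref{a1}, $\int_{\la_0}^\infty a_1$ changes by $O(e^{-n\la_0})$. Since $n\la_0\ge\log^2n$, the lemma follows from \eqref{wind}.
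\end{proof}

\section{Roots close to $\pm1$: Fourier analysis}

For $\om\in\R^2$ put $v=v(\om):=\om_1e_0+\om_2e_1$. Let $\CJ$ stand for the set of even, or of odd, indices in $[0,n]$. Define
$$\Psi(\om):=\E[V\sin(\om\cdot W)],\qquad\Pi(\om):=\sum_{\CJ}\prod_{j\in\CJ}|\varphi(v_j)| .$$
Set $\nu:=1$ if $\xi$ has finite variance, and $\nu:=m^{1/100}$ otherwise. The part of $V$ with indices in $\CJ$ has first absolute moment $O(\nu)$. For infinite variance this follows from Lemma \ref{frame} and the inequality $\E|\sum\zeta_j|^p\le2\sum\E|\zeta_j|^p$ for independent centered variables \cite{BE}, with $p=1.99$.

This part of $V$ is independent of the coefficients of the other parity. Therefore
\begin{equation}\label{split}
|\Psi|\ll\nu\Pi,\qquad\E\big[(1+|V|)\one_{|W|\le2r}\big]\ll\nu r^2\int_{|\om|\le1/r}\Pi\,d\om\quad(r>0).
\end{equation}
The second bound uses Esseen's inequality \cite{Es}: for every random vector $\zeta$ in the plane, $\sup_z\P(|\zeta-z|\le2r)\ll r^2\int_{|\om|\le1/r}|\E e^{i\om\cdot\zeta}|\,d\om$.

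\subsection{Decay of the characteristic function}
A linear function $A+Bt$ has modulus at least $(|A|+|B|)/6$ on some subinterval of $[0,1]$ of length $1/6$. Together with Lemma \ref{frame}, this shows that
\begin{equation}\label{spread}
|v_j|\gg|\om|/\sqrt m\quad\text{for at least $cm$ indices $j\in\CJ$}.
\end{equation}

\begin{lemma}\label{decay}
We have $\Pi(\om)\ll e^{-c|\om|^2}$ for $|\om|\le u_0\sqrt m$. For $u_0\le u\le m^{4/5}$,
$$\int_{u\le|\om|/\sqrt m\le2u}\Pi\,d\om\ll u\,e^{-cmh^4u^2}+e^{-cm}.$$
\end{lemma}

\begin{proof}
We begin as in Hal\'asz \cite{Ha}. Let $\|\cdot\|$ be the distance to the nearest integer. Let $y$ have the law of $|\xi-\xi'|/2\pi$ conditioned on $c_1\le|\xi-\xi'|\le c_2$. Then $1-|\varphi(t)|^2\gg\E_y\|yt\|^2$, and Jensen's inequality gives
$$\prod_{j\in\CJ}|\varphi(v_j)|\le\E_y\exp\Big(-c\sum_{j\in\CJ}\|yv_j\|^2\Big).$$
By Lemma \ref{frame}, $yv_j=g(j/m)$ with $g(t)=(\alpha_0+\alpha_1t)e^{-ht}$. The linear map $\om/\sqrt m\mapsto(\alpha_0,\alpha_1)$ and its inverse are bounded. We claim that for $|\om|\le2m^{1.3}$,
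\begin{equation}\label{dioph}
\sum_{j\in\CJ}\|yv_j\|^2\gg m\min\big(1,\ \|\alpha_0\|^2+(\alpha_1-h\alpha_0)^2+h^4\alpha_0^2\big).
\end{equation}

We have $g'(t)=(\alpha_1-h\alpha_0-h\alpha_1t)e^{-ht}$. Put
$$d:=|\alpha_1-h\alpha_0|+h|\alpha_1|\asymp|\alpha_1-h\alpha_0|+h^2|\alpha_0|,$$
so that $d\ll m^{4/5}$. Then $|g'|\le d$ on $[0,1]$, and $|g'|\gg d$ on a subinterval of length $1/6$. On this subinterval the $\asymp m$ numbers $g(j/m)$, $j\in\CJ$, are monotone, with steps $\gg d/m$ and total range at most $d$. At most $O(1+d+\ep m)$ of them are within $\ep\min(1,d)$ of an integer. Taking $\ep$ small shows that the sum in \eqref{dioph} is $\gg m\min(1,d^2)$. If $d\le\|\alpha_0\|/2$, then $\|g\|\ge\|\alpha_0\|/2$ on $[0,1]$, so the sum is also $\gg m\|\alpha_0\|^2$. This proves \eqref{dioph}.

For $|\om|\le u_0\sqrt m$ we have $\|\alpha_0\|=|\alpha_0|$, and the right side of \eqref{dioph} is $\asymp|\om|^2$. On the annulus, $(\alpha_1-h\alpha_0)^2+h^4\alpha_0^2\gg h^4u^2$. Also $d\om\asymp m\,d\alpha_0\,d\alpha_1$. The integral of $\exp(-cm\|\alpha_0\|^2-cm(\alpha_1-h\alpha_0)^2)$ over $|\alpha_0|\ll u$, $\alpha_1\in\R$, is $O(u/m)$. The second assertion follows.
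\end{proof}

\subsection{Removing the singularity of $H$}
Let $\tau:=m^{-5/4}$.

\begin{lemma}\label{regular}
Let $2/n\le\la_0\le1/m_0$. Then
$$\E\int_0^{\la_0}a_2|H|e^{-|W|^2/2\tau^2}d\la\ll\la_0^{1.1}.$$
The same bound holds for the expected total multiplicity of the multiple zeros of $f$ in $[0,\la_0]$.
\end{lemma}

\begin{proof}
By dyadic summation, it suffices to prove the bound $O(M^{-1.1})$ on an interval $I$ with right endpoint $1/M$, where either $I=[0,1/n]$ or $I=[\frac1{2M},\frac1M]$ with $m_0\le M\le n/2$. On $I$ we have $M\le m\le2M$. Let
$$r:=M^{-5/4}\log M,\qquad\CE:=\{\min_I|W|\le r\}.$$
Let $T$ be $\int_Ia_2|H|\,d\la$ plus the number of zeros of $f$ in $I$ with multiplicity, and $T=0$ if $f\equiv0$. Outside $\CE$ there is no multiple zero, and $e^{-|W|^2/2\tau^2}\le e^{-\frac12\log^2M}$. By H\"older's inequality it is enough to show that
\begin{equation}\label{two}
\P(\CE)\ll M^{-1.11},\qquad(\E T^p)^{1/p}\ll_p\log^2M\quad\text{for every }p\ge1.
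\end{equation}

By Lemma \ref{decay}, $\int_{|\om|\le1/r}\Pi\ll1+\sum_uu\,e^{-cmh^4u^2}$, where $u$ runs over dyadic values in $[u_0,M^{3/4}]$. This is $O(1)$ when $h=1$. Its average over $I=[0,1/n]$ is $O(1+\sum_uu^{1/2}n^{-1/4})=O(M^{1/8})$.

By \eqref{ode}, the derivative of $|W|$ is at most $a_2|V|$ in absolute value. So on $\CE$, either $|W(1/M)|\le2r$, or $\int_Ia_2|V|\one_{|W|\le2r}\,d\la\ge r$. Markov's inequality and \eqref{split} give
$$\P(\CE)\ll\nu r^2+\nu rM^{1/8}\ll M^{-1.11}.$$

To bound $T$, let $\tilde\theta:=\arctan(f'/Mf)$. Differentiating the last formula in \eqref{ode} and using Lemma \ref{frame}, we get $a_2|H|\le a_1+|\theta'|\ll M+|\tilde\theta'|$. Counting the crossings of each level gives
$$\int_I|\tilde\theta'|\,d\la\le\int_0^\pi\#\{\la\in I:f'\cos t+Mf\sin t=0\}\,dt .$$
In particular $T\ll n$.

Next apply Jensen's formula, to $f$ and to $f'\cos t+Mf\sin t$, on two disks centered at $\la_*:=\max(1/M,\Lambda_n)$. Use the radii $\frac1{2M},\frac3{4M}$ if $1/M\ge\Lambda_n$, and $\Lambda_n,2\Lambda_n$ otherwise. The smaller disk contains $I$. The maximum $\CM$ of $|f'|+M|f|$ on the larger disk satisfies $\E\CM\le e^{O(\log^2M)}$, by the triangle inequality. Since $\int_0^\pi\log|A\cos t+B\sin t|\,dt\ge\pi\log(|B|/2)$, we obtain
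$$T\ll\min\big(n,\ 1+\log^+\CM+\log^+|f(\la_*)|^{-1}\big).$$
By Lemma \ref{ball}, $\P(|f(\la_*)|\le e^{-t})\ll e^{-ct}$ for $0\le t\le n\la_*$, and $n\la_*\ge\log^2n$. This gives the second bound in \eqref{two}.
\end{proof}

By Lemmas \ref{double} and \ref{regular} and the symmetry $\la\mapsto-\la$, the nonzero multiple roots contribute $O(1/n)$ to $\E N_{n,\xi}$. The expected multiplicity of the root $0$ is $p_*/(1-p_*)+O(np_*^n)$. So Lemma \ref{exact} and \eqref{Gau} give
\begin{equation}\label{reduce}
\E N_{n,\xi}=\frac2\pi\log n+C_{\rm Gau}+\frac{p_*}{1-p_*}-2p_*-\frac2\pi\sum_{\sigma=\pm1}D_n(0,\infty)+O(1/n).
\end{equation}

For $x\in\R^2$ and $\tau>0$,
\begin{equation}\label{FT}
\frac{x_1}{|x|^2}\big(1-e^{-|x|^2/2\tau^2}\big)=\frac1{2\pi}\int_{\R^2}\frac{\om_1}{|\om|^2}e^{-\tau^2|\om|^2/2}\sin(\om\cdot x)\,d\om .
\end{equation}
Indeed, both sides vanish as $\tau\to\infty$, and their derivatives in $\tau$ agree by the formula for the Fourier transform of a Gaussian. We apply \eqref{FT} with $x=W$, multiply by $V$, and separate the low and high frequencies:
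\begin{align*}
G_n(\la)&:=\frac1{2\pi}\int_{|\om|\le u_0\sqrt m}\frac{\om_1}{|\om|^2}\Psi\,d\om,\\
\CH_n&:=\frac1{2\pi}\int_0^{1/n}a_2\int_{|\om|>u_0\sqrt n}\frac{\om_1}{|\om|^2}e^{-\tau^2|\om|^2/2}\Psi\,d\om\,d\la .
\end{align*}

\begin{lemma}\label{decomp}
For $2/n\le\la_0\le1/m_0$,
$$D_n(0,\la_0)=\int_0^{\la_0}a_2G_n\,d\la+\CH_n+O(\la_0^{1.1}).$$
For $U\ge u_0$, the frequencies $|\om|\ge U\sqrt n$ contribute $O(\nu U^{-1/2}n^{-3/4}+n^{-2})$ to $\CH_n$. Under Cram\'er's condition, $\CH_n=O(n^{-2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular} we may replace $H$ by $H(1-e^{-|W|^2/2\tau^2})$. Now use \eqref{FT}, \eqref{split} and Lemma \ref{decay}. In the low frequencies, dropping the factor $e^{-\tau^2|\om|^2/2}$ costs $O(\nu\tau^2)$. Because of this factor, the range $|\om|\ge m^{1.3}$ contributes $O(m^{-10})$. If $\la\ge1/n$ then $h=1$, and the range $u_0\sqrt m<|\om|<m^{1.3}$ also contributes $O(m^{-10})$. Integrating against $a_2\,d\la$ gives the formula.

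The annulus $u\le|\om|/\sqrt n\le2u$ contributes to $\CH_n$ at most
$$\frac{C\nu}{u\sqrt n}\int_0^1\big(u\,e^{-cnh^4u^2}+e^{-cn}\big)\,dh\ll\nu u^{-1/2}n^{-3/4},$$
and we sum over dyadic $u\ge U$. Under Cram\'er's condition, \eqref{spread} gives $\Pi\ll e^{-cn}$ for $|\om|>u_0\sqrt n$.
\end{proof}

\subsection{The low frequencies}
Define
$$\ell(t):=\E\frac{\xi^2}{1+\xi^2/t^2},\qquad\delta(t):=\frac1{\ell(t)}\E\Big[\xi^2\min\Big(\frac{|\xi|}t,\frac t{|\xi|}\Big)\Big].$$
Our assumption on $\xi$ says that $\E[\xi^2\one_{|\xi|\le t}]$ is slowly varying \cite[XVII.5]{Fe}. Splitting the range of $|\xi|$ dyadically shows that $\ell(t)$ is asymptotic to this function and that $\delta(t)\to0$.

The function $\ell$ is increasing, and $t^2/\ell(t)$ increases continuously to infinity. So we may define $b=b(m)$ by $b^2=m\ell(b)$. We abbreviate $\ell=\ell(b)$ and $\delta=\delta(b)$. Finally, put
$$\Phi(z):=\frac{1-e^{-z}}z,\qquad\rho_j^2:=e_{0j}^2+e_{1j}^2,\qquad K(y)=K_{n,\la}(y):=\frac12\sum_je_{0j}e_{2j}\,\Phi\big(\tfrac12m\rho_j^2y^2\big).$$

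\begin{lemma}\label{low}
We have $|K(y)|\ll\min(y^2,|y|^{-3/2})$ and
$$G_n(\la)=\ell^{-1}\E[\xi^2K(\xi/b)]+O(\delta^2+1/m).$$
\end{lemma}

\begin{proof}
The bound $|K|\ll y^2$ follows from $\Phi(z)=1+O(z)$ and $\langle e_0,e_2\rangle=0$. The other bound follows from $\Phi(z)\le z^{-3/4}$, $\rho_j\ge e_{0j}$ and Lemma \ref{frame}.

Let $y:=\xi/b$ and $\chi(r):=\E e^{iry}$. By definition, $m\E[y^2/(1+y^2)]=1$ and $m\E\min(|y|^3,|y|)=\delta$. Treating $|y|\le1$ and $|y|>1$ separately, and using $\E y=0$, we get
\begin{equation}\label{taylor}
\begin{gathered}
m(1-\chi(r))=\tfrac12r^2+O\big(\delta(|r|+|r|^3)\big),\\
m\E[y\sin ry]=r+O\big(\delta(1+|r|^3)\big),\qquad m\E[y\cos ry]=O\big(\delta(1+r^2)\big).
\end{gathered}
\end{equation}
The first formula, with $r=1$, shows that $-\log|\varphi(t)|\sim\frac12t^2\ell(1/|t|)$ as $t\to0$.

Substitute $\om=\eta/\sqrt\ell$. Then $G_n=\frac1{2\pi}\int_{|\eta|\le u_0b}\eta_1|\eta|^{-2}\ell^{-1/2}\Psi\,d\eta$. Put
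$$r_j:=\sigma^j\sqrt m\,(\eta_1e_{0j}+\eta_2e_{1j}),\qquad s_j:=\sigma^je_{2j}/\sqrt m,\qquad\phi:=\prod_j\chi(r_j).$$
We have $|r_j|\ll|\eta|e^{-j/2m}$, $\sum r_j^2=m|\eta|^2$, $\sum|s_j|\ll1$ and $\sum s_jr_j=0$. Since $|r_j|/b\ll u_0$, also $|1-\chi(r_j)|\le1/2$. By independence,
\begin{equation}\label{Psi}
\ell^{-1/2}\Psi=\Re\Big(\phi\sum_js_j\,\frac{m\E[y\sin r_jy]-im\E[y\cos r_jy]}{\chi(r_j)}\Big).
\end{equation}

Since $\ell$ is increasing and slowly varying, Potter's bound $\ell(t/r)\gg\ell(t)/r$ holds for $r\ge1$ and $t/r$ large \cite[Theorem 1.5.6]{BGT}. Hence $-\log|\chi(r_j)|\gg\min(r_j^2,|r_j|)/m$. By \eqref{spread}, $|\phi|\ll e^{-c|\eta|}$. By \eqref{taylor},
$$\sum_j\log\chi(r_j)=-\tfrac12|\eta|^2+O\big((\delta+1/m)(1+|\eta|)^6\big).$$
The inequality $|e^z-e^w|\le|z-w|\max(|e^z|,|e^w|)$ now gives
$$\phi=e^{-|\eta|^2/2}+O\big((\delta+1/m)e^{-c|\eta|}\big).$$

Let $\Sigma:=m\sum_js_j\E[y\sin r_jy]$. Because $\sum s_jr_j=0$, \eqref{taylor} gives $\Sigma=O(\delta(1+|\eta|)^3)$. Up to a factor $(1+|\eta|)^C$ in the errors, the sum in \eqref{Psi} equals $\Sigma$, plus a purely imaginary term $O(\delta)$, plus $O(1/m)$. Taking the real part, we find
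$$\ell^{-1/2}\Psi=e^{-|\eta|^2/2}\,\Sigma+O\big((\delta^2+1/m)e^{-c|\eta|}\big).$$
Extending the integral of the main term to all of $\R^2$ costs $O(1/m)$. By \eqref{FT} with $\tau=1$ and $x=\sigma^j\sqrt m\,y\,(e_{0j},e_{1j})$, this integral is $m\E[y^2K(y)]=\ell^{-1}\E[\xi^2K(\xi/b)]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Here $\xi$ has variance 1, so $\nu=1$, $\ell\asymp1$ and $b\asymp\sqrt m$. The function $R(t)$ is nonincreasing and $tR(t)$ is nondecreasing. In particular $R(n)\gg1/n$. To avoid losing a logarithm in the range $1/n\le\la\le\Lambda_n$, we need one more estimate.

\begin{lemma}\label{hess}
Let $F(v):=\Re\prod_j\varphi(\sigma^jv_j)-e^{-|v|^2/2}$. If $\|v\|_\infty$ is small enough, then, uniformly in the dimension,
$$|\nabla F(v)|+\|\nabla^2F(v)\|_{\rm op}\ll R(\|v\|_\infty^{-2})\,e^{-|v|^2/4}.$$
\end{lemma}

\begin{proof}
Near $0$ write $\varphi(t)=e^{-t^2/2+g(t)}$. Then $g(0)=g'(0)=0$ and $g''(t)=\E[\xi^2(1-e^{it\xi})]+O(t^2)$. Hence $|\Re g''(t)|\ll R(t^{-2})$, and $|\Im g''(t)|\ll R(t^{-2})^{1/2}$ by the Cauchy--Schwarz inequality.

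Let $\ep=R(\|v\|_\infty^{-2})$ and $A+iB=\sum_jg(\sigma^jv_j)$, so that $F=e^{-|v|^2/2}(e^A\cos B-1)$. We have $|A|\ll\ep|v|^2$, $|\nabla A|\ll\ep|v|$ and $\|\nabla^2A\|_{\rm op}\ll\ep$. The same bounds hold for $B$, with $\sqrt\ep$ in place of $\ep$. In $e^A\cos B-1$ and its first two derivatives, every term contains a factor coming from $A$ or two factors coming from $B$. Since $A\le|v|^2/8$ for small $\ep$, the lemma follows.
\end{proof}

Let $n'\ge n$. We compare $\int_0^{\Lambda_n}a_2G\,d\la$ for the degrees $n$ and $n'$.

First consider $\la\le1/n$. By Lemma \ref{low}, and the Cauchy--Schwarz inequality for $\delta^2$,
$$|G_{n'}|\ll\ep(m):=\E\big[\xi^2\min(\xi^2/m,\ \sqrt m/|\xi|)\big]+1/m\ll R(m).$$
Integrating in $m$ inside the expectation gives $\int_n^\infty\ep(m)\,dm/m\ll R(n)$. Therefore
$$\int_0^{1/n}a_2|G_{n'}|\,d\la\ll\ep(n')+\int_n^{n'}\ep(m)\frac{dm}m\ll R(n).$$
This includes the case $n'=n$.

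Next consider $1/n\le\la\le\Lambda_n$, where $m=1/\la$ for both degrees. We claim that the two values of $a_2G$ differ by $O(mR(m)e^{-n\la/2})$. For bounded $n\la$ this follows from $|G|\ll R(m)$. For large $n\la$, note that $\langle v,e_2\rangle=0$ gives $\Psi=-\langle\nabla F(v),e_2\rangle$. By Lemma \ref{frame}, the two vectors $v(\om)$ differ by $O(|\om|e^{-n\la/2})$, and the two values of $e_2$ and of $a_2/m$ differ by $O(e^{-n\la/2})$. On the segment between the vectors $v(\om)$ we have $|v|\ge|\om|/2$ and $R(\|v\|_\infty^{-2})\ll(1+|\om|^2)R(m)$. So the claim follows from Lemma \ref{hess} by integrating in $\om$. As $mR(m)\le nR(n)$, this range of $\la$ also contributes $O(R(n))$.

Lemmas \ref{trunc} and \ref{decomp}, with $\la_0=\Lambda_n$, now give
$$\big|\big(D_n(0,\infty)-\CH_n\big)-\big(D_{n'}(0,\infty)-\CH_{n'}\big)\big|\ll R(n).$$
Since $R(n)\to0$, the sequence $D_n(0,\infty)-\CH_n$ has a limit $D_\infty$, and
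\begin{equation}\label{limit}
D_n(0,\infty)=D_\infty+\CH_n+O(R(n)).
\end{equation}
The theorem follows from \eqref{reduce} and the bounds for $\CH_n$ in Lemma \ref{decomp}. \qed

\section{Proof of Theorem \ref{infinite}}

Now $\ell(t)\to\infty$. By \eqref{taylor}, $b(n)$ is an admissible normalizing sequence. Hence $b_n\sim b(n)$ and $b_n^2/n\sim\ell(b(n))$.

\begin{claim}\label{avg}
Let $k$ be even and measurable, with $|k(y)|\ll\min(|y|,1/|y|)$. Then
$$\int_1^t\frac{\E[\xi^2k(\xi/s)]}{\ell(s)}\frac{ds}s=\Big(\int_0^\infty k(y)\frac{dy}y+o(1)\Big)\log\ell(t)\qquad(t\to\infty).$$
In particular, $\int_1^t\delta(s)\,ds/s\ll\log\ell(t)$.
\end{claim}

\begin{proof}
Put $\tilde k(y):=\int_y^\infty k(u)\,du/u$. Then $\tilde k(y)=\tilde k(0)/(1+y^2)+O(\min(y,1/y))$. Therefore
$$g(t):=\int_0^t\E[\xi^2k(\xi/s)]\frac{ds}s=\E[\xi^2\tilde k(|\xi|/t)]=\big(\tilde k(0)+O(\delta(t))\big)\ell(t).$$
Integration by parts gives $\int_1^tdg/\ell=O(1)+\int_1^t(g/\ell)\,d\log\ell$, and $g/\ell\to\tilde k(0)$.
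\end{proof}

Lemma \ref{trunc} shows that $D_n(1/m_0,\infty)=O(1)$. By Lemmas \ref{decomp} and \ref{low}, $\CH_n=o(1)$, $G_n=O(1)$, and
\begin{equation}\label{sum}
D_n(0,\infty)=\int_{m_0}^n\frac{a_2}m\,G_n(1/m)\,\frac{dm}m+O(1).
\end{equation}

Let $m\to\infty$ and $n/m\to\infty$, and put $t=2j/m$. The Gram matrices in Lemma \ref{frame} converge to those of the Laguerre weight. So $a_2/m\to1$, and the vectors $e_k$ become $(2/m)^{1/2}q_k(t)e^{-t/2}$, where
$$q_0=1,\qquad q_1=t-1,\qquad q_2=\tfrac12(t^2-4t+2).$$
By convergence of Riemann sums, $K_{n,\la}$ tends locally uniformly to
$$K_*(y):=\frac12\int_0^\infty q_2(t)\,\Phi(B(t)y^2)\,e^{-t}dt,\qquad B(t):=e^{-t}\big(1+(t-1)^2\big).$$
In view of the bound on $K$ in Lemma \ref{low}, we have $|K_{n,\la}-K_*|=o(\min(|y|,1/|y|))$ uniformly in $y$. Thus
$$\frac{a_2}m\,G_n(1/m)=\ell^{-1}\E[\xi^2K_*(\xi/b)]+o(\delta)+O(1/m).$$

For each fixed $C$, the ranges $m\le C$ and $m\ge n/C$ contribute $O_C(1)$ to \eqref{sum}. Also $t\ell'(t)/\ell(t)\ll\delta(t)$, so $dm/m=(2+o(1))\,db/b$. Claim \ref{avg} gives
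$$D_n(0,\infty)=\Big(2\int_0^\infty K_*(y)\frac{dy}y+o(1)\Big)\log\ell(b(n)).$$

It remains to compute the constant. By Frullani's formula, $\int_0^\infty(\Phi(By^2)-\Phi(y^2))\,dy/y=-\frac12\log B$. Next, $q_2$ is orthogonal to $1$ and $t$, and $q_2e^{-t}=\frac12((2t-t^2)e^{-t})'$. Integrating by parts, we get
\begin{equation}\label{kappa}
-4\int_0^\infty K_*\frac{dy}y=\int_0^\infty q_2(\log B)e^{-t}dt=\int_0^\infty\frac{(t^2-2t)(t-1)}{1+(t-1)^2}e^{-t}dt=\frac{\pi\kappa}2 .
\end{equation}
So $D_n(0,\infty)=(-\pi\kappa/4+o(1))\log(b_n^2/n)$ for both signs $\sigma$, and the theorem follows from \eqref{reduce}. The constant is positive, because
$$\frac{e\pi\kappa}4=\int_0^1\frac{2x\sinh x}{1+x^2}dx-\int_1^\infty\frac{xe^{-x}}{1+x^2}dx\ge2-\frac\pi2-\frac1{2e}>0.\qed$$

\section{Proof of Theorem \ref{sharp}}

\subsection{Justification of \eqref{Ber}}
Here $\varphi=\cos$ and $R(n)=1/n$, and the two signs $\sigma$ give the same law. By \eqref{reduce} and \eqref{limit},
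$$\E N_{n,\xi}=\frac2\pi\log n+C_\xi-\frac4\pi\CH_n+O(1/n).$$
Fix a large odd multiple $U$ of $\pi/2$. By Lemma \ref{decomp}, we may restrict $\CH_n$ to $|\om|\le U\sqrt n$ at the cost of $O(U^{-1/2}n^{-3/4})$. In this range $e^{-\tau^2|\om|^2/2}=1+O_U(n^{-3/2})$. Until the last step, constants may depend on $U$.

Let $\vec1=(1,\dots,1)$. For an integer $k$ put
$$U_k:=\pi k\sqrt{n+1},\qquad\tilde v:=v-\pi k\vec1,\qquad\tilde\om:=(\langle\tilde v,e_0\rangle,\langle\tilde v,e_1\rangle),\qquad z:=\tfrac12U_ka_1a_2\la^2 .$$
For fixed $\la$, the vector $\tilde\om$ is a translate of $\om$.

Use \eqref{dioph}, in which now $y=1/\pi$. It shows that $\Pi\ll e^{-c\log^2n}$ unless
$$|\alpha_0-k|+|\alpha_1-h\alpha_0|+h^2|\alpha_0|\le n^{-1/2}\log n$$
for some integer $k$. In that case $g'\ll n^{-1/2}\log n$ on $[0,1]$, so $|\tilde v|+|z|\ll\log n$ and $1\le|k|<U/\pi$. We may therefore integrate only over the disjoint regions
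$$\Omega_k:=\{(\la,\om):|\tilde\om|\le\log^2n,\ |z|\le\log^2n\},\qquad1\le|k|<U/\pi.$$

In $\Omega_k$ we have $h\ll n^{-1/4}\log n$. The vector $\vec1$ equals $(1+O(h))\sqrt{n+1}\,e^{\la J}e_0$, and $\langle J^2e_0,e_2\rangle=a_1a_2$. Expanding the exponential, we see that the component of $\pi k\vec1$ orthogonal to $e_0,e_1$ is $ze_2+O(\sqrt n\,h^3)$. Consequently
$$\tilde v=\tilde\om_1e_0+\tilde\om_2e_1-ze_2+O(n^{-1/4}\log^3n),\qquad\frac{\om_1}{|\om|^2}=\frac{1+O(n^{-1/5})}{U_k}.$$
Since $\prod\cos v_j=(-1)^{k(n+1)}\prod\cos\tilde v_j$, Lemma \ref{hess} applied at $\tilde v$ gives
$$\Psi=-\Big\langle\nabla\prod_j\cos v_j,\ e_2\Big\rangle=-(-1)^{k(n+1)}z\,e^{-(|\tilde\om|^2+z^2)/2}+O(n^{-1/5}).$$
The integral of $a_2/|U_k|$ over $\Omega_k$ is $O(n^{-3/4}\log^5n)$, so the error terms contribute $o(n^{-3/4})$.

As $h\to0$, the $p_k$ of Lemma \ref{frame} converge to the orthonormal Legendre polynomials on $[0,1]$. Thus $a_1\sim n/\sqrt{12}$ and $a_2\sim n/\sqrt{15}$. Integrating first in $\tilde\om$, we find that $\Omega_k$ contributes $-(-1)^{k(n+1)}$ times
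$$\int a_2\frac z{U_k}e^{-z^2/2}d\la\sim|U_k|^{-3/2}\sqrt{\frac{a_2}{2a_1}}\int_0^\infty z^{1/2}e^{-z^2/2}dz\sim\frac{\Gamma(3/4)}{10^{1/4}(\pi|k|)^{3/2}}\,n^{-3/4},$$
up to $o(n^{-3/4})$. Sum over $k$, multiply by $-4/\pi$, and let $U\to\infty$. This proves \eqref{Ber}. \qed

\subsection{Justification of \eqref{Par}}
Let $s:=p/2-1\in(0,1)$. We have $\ell=1+O(m^{-s})$ and $\delta\ll m^{-s}+m^{-1/2}\log m$. So $\delta^2+1/m\ll m^{-s-\ep}$ for some $\ep>0$. By the form of the density, $\E[\xi^2K(\xi/b)]$ is a positive multiple of $b^{-2s}\int_0^\infty y^{-1-2s}K(y)\,dy$, up to $O(1/m)$. By scaling, $\int_0^\infty y^{-1-2s}(\Phi(By^2)-1)\,dy$ is a negative multiple of $B^s$. Lemma \ref{low} therefore gives, with a constant $c_3>0$,
$$a_2G_n=-c_3S_n+O(m^{1-s-\ep}),\qquad S_n(\la):=a_2\sum_je_{0j}e_{2j}\rho_j^{2s}.$$

Let $S_\infty:=\lim_nS_n$. By Lemma \ref{frame}, uniformly in $0\le s\le1$,
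\begin{equation}\label{dom}
|S_n|\ll m^{1-s},\qquad|S_n-S_\infty|\ll\la^{s-1}e^{-n\la/2}.
\end{equation}
For the second bound with $\la\ge1/n$, note that $(x,y)\mapsto x(x^2+y^2)^s$ has Lipschitz constant $O(m^{-s})$ on the disk of radius $Cm^{-1/2}$. For $\la\le1/n$ it follows from the first.

Cram\'er's condition holds, since $\xi$ has a density. Apply Lemmas \ref{trunc} and \ref{decomp} with $\la_0=\Lambda_n$ to the degrees $n$ and $n'$, and let $n'\to\infty$. This gives
$$D_n(0,\infty)-D_\infty=-c_3\int_0^{\Lambda_n}(S_n-S_\infty)\,d\la+o(n^{-s}).$$

For $T\in\{1,\infty\}$, let $\CS_T(x)$ be defined like $S_n$, but from the functions $t^ke^{-xt}$ in $L^2[0,T]$, with $J$ the multiplication by $t$. By convergence of Riemann sums, $n^{s-1}S_n(x/n)\to\CS_1(x)$ and $n^{s-1}S_\infty(x/n)\to\CS_\infty(x)$. By \eqref{dom} and dominated convergence, \eqref{Par} holds with
$$A=\frac{4c_3}\pi I(s),\qquad I(s):=\int_0^\infty(\CS_1-\CS_\infty)\,dx .$$

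The bounds \eqref{dom} also hold locally uniformly for complex $s$ with $0<\Re s<1$, with $\Re s$ in the exponents. So $I$ is analytic there, and it suffices to show that it does not vanish identically.

Let $s\downarrow0$. By orthogonality, $\CS_1$ and $\CS_\infty$ tend to $0$ pointwise. By \eqref{dom}, the integrals $\int_0^1\CS_1$ and $\int_1^\infty(\CS_1-\CS_\infty)$ tend to $0$. On the other hand $\CS_\infty(x)=2^sx^{s-1}\int_0^\infty q_2B^se^{-t}dt$, so \eqref{kappa} gives
$$\int_0^1\CS_\infty\,dx=2^s\int_0^\infty q_2\,\frac{B^s-1}s\,e^{-t}dt\longrightarrow\frac{\pi\kappa}2 .$$
Hence $I(s)\to-\pi\kappa/2\ne0$, which completes the proof. \qed

\end{document}
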